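\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\begin{document}

\title{Limit points of the spectrum of FO logic with bounded quantifier depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_k$ be the set of $\alpha>0$ for which some FO sentence of quantifier depth at most $k$ violates the 0-1 law on $G(n,n^{-\alpha})$. Yarovikov and Zhukovskii proved that $S_k$ is infinite exactly when $k\geq5$. We show that, for every $k\geq 5$, the smallest limit point of $S_k$ is $\frac1{k-2}$, the largest one is $1-2^{3-k}$, and exactly $\lfloor k/2\rfloor-1$ of the successive derived sets of $S_k$ are non-empty. The upper bound on the limit points also holds for $k=4$, where it contains the main theorem of Yarovikov and Zhukovskii.
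\end{abstract}

\section{Introduction}

The random graph $G(n,p)$ has vertex set $\{1,\ldots,n\}$, and its edges appear independently with probability $p$. We consider first order (FO) sentences in the vocabulary $\{=,\sim\}$, evaluated on $G(n,n^{-\alpha})$. The \emph{quantifier depth} of a formula is the length of its longest chain of nested quantifiers. We write `a.a.s.' for `with probability tending to 1'.

\begin{defin}
The \emph{spectrum} of a sentence $\varphi$ is the set of $\alpha>0$ for which ${\sf P}(G(n,n^{-\alpha})\models\varphi)$ converges neither to 0 nor to 1. The \emph{$k$-spectrum} $S_k$ is the union of the spectra of all sentences of depth at most $k$.
\end{defin}

For $S\subset\mathbb R$, let $S'$ be the set of limit points of $S$. The \emph{derived sets} of $S$ are $S^{(0)}=S$ and $S^{(j+1)}=(S^{(j)})'$.

Shelah and Spencer \cite{SS} proved that spectra consist of rational numbers. The following facts are also known.

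\begin{theorem}\label{known}
Let $k\geq3$.
\begin{enumerate}
\item (Zhukovskii \cite{Zh12}) $\min S_k=\frac1{k-2}$.
\item (Ostrovsky, Zhukovskii \cite{OZ}) The set $S_k\cap(1,\infty)$ is finite.
\item (Spencer \cite{Sp91}, \cite[Section 8.4]{Sp01}) For every $\alpha>0$, some interval $(\alpha-\varepsilon,\alpha)$ is disjoint from $S_k$.
\end{enumerate}
\end{theorem}

Thus $S_k$ is well ordered by $>$. For $j\geq1$, every point of $S_k^{(j)}$ lies in $[\frac1{k-2},1)$ and is approached by $S_k^{(j-1)}$ from above only.

The first infinite spectrum was found by Spencer \cite{Sp90}. Spencer and Zhukovskii \cite{SZ} then studied the extreme limit points and proved, for $k\geq16$, that
$$
\frac1{k-2}\leq\min S_k'\leq\frac1{k-11},\qquad 1-2^{13-k}\leq\max S_k'\leq 1-2^{1-k}.
$$
Zhukovskii \cite{Zh16} showed that $1/\lfloor k/2\rfloor\in S_k'$ for $k\geq5$, that $1-2^{5-k}\in S_k'$ for $k\geq8$, and that $S_k\cap(1-2^{1-k},1)$ is finite for $k\geq4$. To our knowledge, these are the best bounds so far. The case $k=4$ took three further papers. Matushkin and Zhukovskii \cite{MZ} proved that $S_4'\subseteq\{\frac12,\frac35\}$, and the two candidates were excluded separately.

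\begin{theorem}[Yarovikov, 2020, \cite{Ya}]\label{half}
$\frac12\notin S_4'$.
\end{theorem}

\begin{theorem}[Yarovikov, Zhukovskii, 2021, \cite{YZ}]\label{YZ}
$\frac35\notin S_4'$. Consequently, the least $k$ with $S_k'\neq\varnothing$ is $5$.
\end{theorem}

We extend Theorem \ref{YZ} in two directions, and both extensions are sharp. First, we locate the extreme limit points for every depth.

\begin{theorem}\label{extreme}
For every $k\geq4$, the $k$-spectrum has no limit point greater than $1-2^{3-k}$. For every $k\geq5$,
$$
\min S_k'=\frac1{k-2},\qquad \max S_k'=1-2^{3-k}.
$$
\end{theorem}

For $k=4$, the first assertion gives $S_4'\subseteq\{\frac12\}$. It therefore contains both the exclusion of $\frac35$ and the result of \cite{MZ} quoted above, and our proof uses neither. Second, we find the depth needed for limit points of every order.

\begin{theorem}\label{rank}
For every $j\geq2$, the least $k$ with $S_k^{(j)}\neq\varnothing$ is $2j+2$.
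\end{theorem}

Hence, for $k\geq5$ and $r=\lfloor k/2\rfloor-1$, the set $S_k^{(r)}$ is finite and non-empty. Equivalently, the order type of $(S_k,>)$ is at least $\omega^{r}$ and less than $\omega^{r+1}$. For the structure of spectra when the depth is not restricted, see \cite{Sp91,Sp01,ST}.

Our methods give more information at the critical depth 5.

\begin{theorem}\label{five}
\begin{enumerate}
\item We have
$$
\left\{\tfrac13,\tfrac12,\tfrac34\right\}\subseteq S_5'\subseteq\left\{\tfrac13,\tfrac4{11},\tfrac38,\tfrac25,\tfrac37,\tfrac49,\tfrac12,\tfrac47,\tfrac35,\tfrac23,\tfrac34\right\}.
$$
\item There is a sentence of depth $5$, with three variables and three quantifier alternations, whose spectrum is infinite. None of these three numbers can be lowered.
\item The least number of quantifiers in a prenex sentence with an infinite spectrum is $5$.
\end{enumerate}
\end{theorem}

The last item answers a question from \cite{MZ}, where the upper bound was 8.

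Our upper bounds rely on closed sets and generic extensions, which go back to \cite{SS}. The closure that we use near $\alpha=1$ is a variant of the cyclic extensions of \cite{Zh16}. The new point is that an explicit closure is needed only after the first three rounds of the Ehrenfeucht game. Those three rounds are handled by choosing one representative of each type, and this replaces the case analysis of \cite{MZ,YZ}. Our sentences follow the scheme of \cite{Zh16}, which develops \cite{Sp90,SZ}: they assert that some configuration is too large to be `covered' by one more vertex. The main new ingredients are a way to save quantifiers by tying the covering vertex to a rare triangle, and an iteration of the scheme that costs two quantifiers per step.

Section \ref{sec:known} collects standard tools. Section \ref{sec:new} contains the constructions of the sentences. In Section \ref{sec:lemmas} we prove the three lemmas behind the upper bounds, and in Section \ref{sec:proofs} we deduce the theorems.

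\section{Known definitions and statements}\label{sec:known}

\subsection{Ehrenfeucht game}

The \emph{$r$-type} of a tuple $\bar x$ of vertices of a possibly infinite graph is the set of formulas of depth at most $r$ that $\bar x$ satisfies. Two tuples have the same $r$-type exactly when Duplicator can survive $r$ more rounds of the Ehrenfeucht game after these tuples have been chosen. We use the game through two standard facts \cite[Chapter 3]{Li}.
\begin{itemize}
\item There are finitely many $r$-types of tuples of a given length.
\item Tuples $\bar x$ in $G$ and $\bar x'$ in $G'$ have the same $(r+1)$-type if and only if the tuples $(\bar x,y)$, $y\in V(G)$, and the tuples $(\bar x',y')$, $y'\in V(G')$, realise the same set of $r$-types.
\end{itemize}

\subsection{Subgraphs and extensions}

For disjoint finite sets $A,U$ of vertices, let $e(U/A)$ be the number of edges with one end in $U$ and the other in $A\cup U$. Put
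$$
f_\alpha(U/A)=|U|-\alpha e(U/A),\qquad f_\alpha(U)=f_\alpha(U/\varnothing).
$$
For disjoint $A,U,W$ we have $f_\alpha(U\cup W/A)=f_\alpha(U/A)+f_\alpha(W/A\cup U)$.

\begin{defin}
The set $U$ is \emph{$\alpha$-safe} over $A$ if $f_\alpha(W/A)>0$ for all non-empty $W\subseteq U$. It is \emph{$\alpha$-rigid} over $A$ if $f_\alpha((U\setminus W)/A\cup W)<0$ for all $W\subsetneq U$.
\end{defin}

An \emph{extension} of a finite set $A\subseteq V(G)$ is a finite set of new vertices, with prescribed edges among them and between them and $A$. A \emph{copy} of the extension is a set $U\subseteq V(G)\setminus A$ that has exactly the prescribed edges. For a given $\alpha$, the copy is \emph{$t$-generic} if no set of at most $t$ vertices that is $\alpha$-rigid over $A\cup U$ has a neighbour in $U$.

\begin{theorem}[Shelah, Spencer \cite{SS}; see {\cite[Section 2.2]{YZ}}]\label{generic}
Fix $\alpha\in(0,1)$, an integer $t$, and an $\alpha$-safe extension of a set of $a\geq0$ vertices. A.a.s.\ this extension has a $t$-generic copy over every $a$-tuple of distinct vertices of $G(n,n^{-\alpha})$.
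\end{theorem}

It is convenient to pass to infinite graphs. For $\alpha\in(0,1)$, call a graph \emph{$\alpha$-rich} if
\begin{itemize}
\item[(R1)] $f_\alpha(U)\geq0$ for every finite set $U$ of vertices;
\item[(R2)] every $\alpha$-safe extension of every finite set has a $t$-generic copy for every $t$.
\end{itemize}
These conditions form a list of FO sentences. Each of them holds a.a.s.\ in $G(n,n^{-\alpha})$, by Markov's inequality and Theorem \ref{generic}. By the compactness theorem, $\alpha$-rich graphs exist, and a sentence true in all of them holds a.a.s. In particular, \emph{if all $\alpha$-rich graphs satisfy the same sentences of depth $k$, then $\alpha\notin S_k$.}

\section{New statements and constructions}\label{sec:new}

\subsection{Closed sets}

\begin{defin}
A finite set $A\subseteq V(G)$ is \emph{$(\beta,t)$-closed} if $f_\beta(U/A)>0$ for all $U\subseteq V(G)\setminus A$ with $1\leq|U|\leq t$. It is \emph{$\beta$-closed} if this holds for all $t$.
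\end{defin}

\begin{claim}\label{copy}
Let $0<\beta<\alpha$. If $A$ is $(\beta,t)$-closed and $U$ is a $t$-generic (for $\alpha$) copy of an extension of $A$, then $B=A\cup U$ is $(\beta,t)$-closed.
\end{claim}

\begin{proof}
Otherwise, take a minimal non-empty $W$ with $|W|\leq t$ and $f_\beta(W/B)\leq0$. For $W'\subsetneq W$, minimality gives $f_\beta((W\setminus W')/B\cup W')\leq0$. The corresponding value of $f_\alpha$ is then negative. So $W$ is $\alpha$-rigid over $B$ and has no neighbours in $U$. Hence $f_\beta(W/A)=f_\beta(W/B)\leq0$, a contradiction.
\end{proof}

All our points of spectra come from the following criterion. A similar statement for strictly balanced graphs is \cite[Lemma 1]{Zh16}.

\begin{claim}\label{criterion}
Let $\alpha\in(0,1)$. Let $H$ be a non-empty finite graph with $f_\alpha(V(H))=0$ and $f_\alpha(Y)\geq0$ for all $Y\subseteq V(H)$. Suppose that a sentence $\varphi$ is
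\begin{itemize}
\item[(a)] false in every $\alpha$-rich graph in which $\varnothing$ is $\alpha$-closed;
\item[(b)] true in every $\alpha$-rich graph that contains a copy of $H$ with an $\alpha$-closed vertex set.
\end{itemize}
Then $\alpha$ belongs to the spectrum of $\varphi$.
\end{claim}

\begin{proof}
Apply the compactness theorem, with constants for the vertices of $H$ in (b). We obtain $t$ such that a.a.s.\ two implications hold in $G(n,n^{-\alpha})$: if $\varnothing$ is $(\alpha,t)$-closed, then $\varphi$ is false, and if there is an $(\alpha,t)$-closed copy of $H$, then $\varphi$ is true. It suffices to show that both premises have probability bounded away from 0.

Fix a set $A$ of bounded size. It is $(\alpha,t)$-closed if, for each $v\leq t$, none of $O(n^v)$ specific sets of $\lceil v/\alpha\rceil$ edges is present. Each such set is present with probability at most $n^{-v}$. By Harris' inequality, $A$ is $(\alpha,t)$-closed with probability at least some constant $c>0$. Taking $A=\varnothing$ settles the first premise.

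Let $X$ count the labelled, not necessarily induced, copies of $H$, and let $Z$ count the $(\alpha,t)$-closed ones. Closedness of $A$ is independent of the edges inside $A$, so ${\sf E}Z\geq c\,{\sf E}X=c+o(1)$. Moreover,
$$
{\sf E}Z^2\leq{\sf E}X^2=O\Bigl(\sum_{Y\subseteq V(H)}n^{-f_\alpha(Y)}\Bigr)=O(1).
$$
Hence ${\sf P}(Z>0)\geq({\sf E}Z)^2/{\sf E}Z^2$ is bounded away from 0.
\end{proof}

By (R1), the copy of $H$ in (b) is induced. When checking (b), we identify it with $H$ and write $H$ for its vertex set too.

\subsection{The largest limit point}

\begin{proposition}\label{large}
Let $k\geq5$ and $L=2^{k-3}$. There is a sentence of depth $k$, with three variables and three quantifier alternations, whose spectrum contains $1-\frac1L+\frac1{sL}$ for every integer $s\geq2$.
\end{proposition}

\begin{proof}
Let $D_\ell(x,y)$ say that $\operatorname{dist}(x,y)\leq\ell$. Repeated halving expresses this by an existential formula with three variables, of depth $\lceil\log_2\ell\rceil$ for $\ell\geq1$. Let $\Delta(z)$ say that $z$ lies in a triangle. Consider the sentence
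\begin{multline*}
\exists x\,\Bigl[\forall z\,\bigl(\Delta(z)\to\neg D_{L-4}(x,z)\bigr)\ \wedge\\
\forall y\,\Bigl(D_L(x,y)\vee\exists z\,\bigl(\Delta(z)\wedge D_{L-3}(x,z)\wedge\neg D_L(y,z)\bigr)\Bigr)\Bigr].
\end{multline*}
It has depth $3+\max\{2,k-3\}=k$ and three alternations, and it can be written with three variables.

Put $\gamma=\frac{s-1}{sL}$ and $\alpha=1-\gamma$. For $v$ vertices and $e$ edges we have $v-\alpha e=\gamma e-(e-v)$. Therefore
\begin{align}
e\leq sL\ \text{ and }\ e-v\geq s-1\quad&\Longrightarrow\quad v-\alpha e\leq0,\label{many}\\
e\leq L\ \text{ and }\ e-v\geq1\quad&\Longrightarrow\quad v-\alpha e<0,\label{one}\\
e\geq qL\ \text{ and }\ e-v\leq q-1\quad&\Longrightarrow\quad v-\alpha e\geq1-q/s.\label{few}
\end{align}

Let $H$ consist of $s$ branches that share only a vertex $x$. Each branch is a path of length $L-3$ from $x$ to a vertex $z_i$, together with a triangle attached at $z_i$. Then $f_\alpha(V(H))=0$. A connected subgraph of $H$ either has $e\leq v$, or contains exactly $q\geq2$ whole branches, in which case (\ref{few}) applies. So $H$ is as in Claim \ref{criterion}.

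\smallskip
\emph{Condition (a).} Let $x$ satisfy the first conjunct. Let $Z$ be the set of vertices at distance $L-3$ from $x$ that lie in triangles.

Suppose that $Z$ has $s$ distinct vertices. Take a tree of shortest paths from $x$ to them, and one triangle through each of them. The union of the triangles has at least as many edges as vertices. By the first conjunct, it shares with the tree only these $s$ vertices and no edges. The whole graph thus has $e\leq sL$ and $e-v\geq s-1$. By (\ref{many}), this contradicts the closedness of $\varnothing$. So $|Z|<s$.

Extend $A=Z\cup\{x\}$ by a new vertex $y$ and internally disjoint paths of length $L$ from $y$ to all vertices of $Z$. A set of new vertices either has $e\leq v$ over $A$, or contains $y$ and exactly $q$ whole paths with $2\leq q<s$, in which case (\ref{few}) applies. So the extension is $\alpha$-safe. Take an $L$-generic copy $U$.

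Suppose that there is a path of length at most $L$ from $y$ to $x$. It cannot stay in $U$ until it meets $A$, since it would then use all its edges to reach $Z$. So it leaves $A\cup U$ from a vertex of $U$. The vertices that it visits before returning to $A\cup U$ form an $\alpha$-rigid set by (\ref{one}), contrary to genericity. Thus $\operatorname{dist}(x,y)>L$, and $y$ refutes the second conjunct.

\smallskip
\emph{Condition (b).} Let $F$ be the union of a path of length at most $L-3$ from $x$ and a triangle through the other end of this path. The graph $F$ is connected, and all its vertices other than $x$ have degree at least 2. If $U=V(F)\setminus H$ is non-empty, then at least $|U|+1$ edges of $F$ meet $U$, which contradicts the closedness of $H$ by (\ref{one}). So $F$ lies in $H$. Hence $x$ satisfies the first conjunct, and each $z_i$ satisfies $\Delta(z_i)\wedge D_{L-3}(x,z_i)$.

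If the second conjunct fails, there is $y$ with $\operatorname{dist}(x,y)>L$ that is joined to every $z_i$ by a path of length at most $L$. Then $y\notin H$, and the paths avoid $x$. Let $U$ be the set of their vertices outside $H$. Contract each of the $s$ components of $H-x$ to a point. The union of the paths becomes a connected graph with $|U|+s$ vertices and at most $sL$ edges. A spanning tree of it has $|U|+s-1\leq sL$ edges, and all of them meet $U$. By (\ref{many}), $f_\alpha(U/H)\leq0$, a contradiction.
\end{proof}

In the rest of this section we put $\mu=1/\alpha$ and use the \emph{weight}
$$
g(U/A)=\mu|U|-e(U/A)=\mu f_\alpha(U/A),\qquad g(U)=g(U/\varnothing).
$$
We always have $\mu=m-\eta$ with $m$ an integer and $0<\eta<\frac12$. Thus a vertex with $m$ neighbours in $A$ has weight $-\eta$ over $A$. To bound a weight from above, we count only some of the edges, each at most once.

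\subsection{The smallest limit point}

\begin{proposition}\label{small}
For every $k\geq5$, we have $\frac1{k-2}\in S_k'$.
\end{proposition}

\begin{proof}
Let $m=k-2\geq3$. Put $(q,d)=(m-1,\lfloor m/3\rfloor)$ if $m\neq5$, and $(q,d)=(3,2)$ if $m=5$. Then
\begin{gather*}
q\leq m-1,\qquad 1\leq d\leq m-2,\qquad 3q\geq m+2,\\
\tfrac12(m-1)(m+2)\leq3qd\leq m(m-1).
\end{gather*}
For $m\leq5$ this is a direct check, and for $m\geq6$ it follows from $m-2\leq3d\leq m$. By the last two inequalities, there is a graph $F$ on $x_1,\ldots,x_{m-1}$ with exactly $m(m-1)-3qd$ edges. For a large integer $s$, put
$$
\eta=\frac{3qd}{m+2+3qs},\qquad\mu=m-\eta,\qquad\text{so that}\qquad s\eta<d\leq(s+1)\eta.
$$
As $s\to\infty$, $\alpha=1/\mu$ decreases to $1/m$. We apply Claim \ref{criterion} to this $\alpha$.

\smallskip
\emph{The sentence.} Given $\bar x=(x_1,\ldots,x_{m-1})$, let $N$ be the set of common neighbours of $\bar x$. For $1\leq i\leq q$, an \emph{$i$-vertex} is a vertex outside $\bar x$ that is adjacent to all $x_h$ with $h\neq i$, but not to $x_i$. Given also $y$, let $R$ be the set of neighbours of $y$ in $N$. Call $y$ an \emph{$i$-cover} if
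\begin{enumerate}
\item $y$ is adjacent to $x_1,\ldots,x_{m-2-d}$;
\item $R$ contains an edge;
\item some vertex of $N$ is adjacent to all vertices of $R$;
\item for every $i$-vertex $z$ adjacent to all vertices of $R$, some $i$-vertex is adjacent to both $y$ and $z$.
\end{enumerate}
This is a formula of depth 2 in $\bar x,y$. Our sentence says that there are distinct $x_1,\ldots,x_{m-1}$ that span all edges of $F$, such that $N$ contains a triangle and there is no $i$-cover for any $i\leq q$. Its depth is $(m-1)+3=k$.

\smallskip
\emph{The graph.} Let $K$ consist of $F$ and a triangle $u_1u_2u_3$ joined completely to $F$. Then $g(K)=3qd-(m+2)\eta=3qs\eta$. For every $i\leq q$ and every edge of the triangle, add $s$ new $i$-vertices adjacent to both ends of this edge. The resulting graph $H$ has weight 0.

Let $Y\subseteq V(H)$ and $Y_0=Y\cap K$. An added vertex has weight $-\eta$ over $Y_0$ if all its $m$ neighbours are in $Y_0$, and positive weight otherwise. There are three cases.
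\begin{itemize}
\item If no added vertex has all its neighbours in $Y_0$, then $g(Y)\geq g(Y_0)\geq0$, since $|Y_0|\leq m+2$.
\item If $Y_0$ is $K$, or $K$ without one $u_j$, then $g(Y_0)\geq g(K)$. So $g(Y)\geq0$.
\item Otherwise, $Y_0$ misses one $x_h$, has $m$ or $m+1$ vertices, and contains the neighbourhoods of at most $3s$ added vertices. For large $s$,
$$
g(Y)\geq\tfrac12m(m+1)-(m+1)\eta-3d\geq3-(m+1)\eta>0.
$$
\end{itemize}

\emph{Condition (a).} Let $\bar x$ span the edges of $F$, and let $u_1u_2u_3$ be a triangle in $N$. These vertices form a set $K$ of weight at most $3qs\eta$. For each $i\leq q$ and each edge of the triangle, consider the set of $i$-vertices adjacent to both ends of the edge.

Suppose that each of these $3q$ sets has at least $s$ elements, and choose $s$ from each. A vertex chosen once has weight at most $-\eta$ over $K$. A vertex chosen two or three times is adjacent to all of $u_1,u_2,u_3$, so its weight over $K$ is at most $-1-\eta\leq-3\eta$. Together with $K$, the chosen vertices have weight at most 0, a contradiction. Hence one of the sets, say the set $Z$ given by $i$ and $u_1u_2$, has fewer than $s$ elements.

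Extend $K\cup Z$ by a vertex $y$ adjacent to $x_1,\ldots,x_{m-2-d},u_1,u_2$, and, for each $z\in Z$, by an $i$-vertex $w_z$ adjacent to $y$ and $z$. A set of new vertices that contains $y$ has weight at least $d-(1+|Z|)\eta\geq d-s\eta>0$. Without $y$, each $w_z$ has weight $1-\eta>0$. So the extension is $\alpha$-safe. A common neighbour of $\bar x$ and $y$ outside a copy would be $\alpha$-rigid. Hence $R=\{u_1,u_2\}$ in a 1-generic copy, and $y$ is an $i$-cover.

\smallskip
\emph{Condition (b).} Take $\bar x$ from $H$, and suppose that $y$ is an $i$-cover. By items 2 and 3, $N$ contains a triangle that consists of an edge in $R$ and a vertex adjacent to all of $R$. If $r\geq1$ of its vertices were outside $H$, they would have at least $rm$ edges over $H$, contrary to closedness. So this triangle is $u_1u_2u_3$, and we may assume that $u_3$ is adjacent to all of $R$. Each vertex of $R$ now has $m$ neighbours in $H$, so it lies in $H$. Therefore $R=\{u_1,u_2\}$. In particular, $y\not\sim u_3$, so $y$ is not in $\bar x$.

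Let $Z$ be the set of the $s$ added vertices given by $i$ and $u_1u_2$. Item 4 provides an $i$-vertex $w_z$ adjacent to $y$ and $z$ for each $z\in Z$. No neighbour of $z$ in $H$ is an $i$-vertex, so $w_z\notin H$. If $y\in H$, then for $z\neq y$ the vertex $w_z$ has $m$ neighbours in $H$, which is impossible. So $y\notin H$.

Add $y$ to $H$, and then add the vertices $w_z$ one at a time. The vertex $y$ contributes at most $d-\eta$ to the weight. A vertex $w_z$ contributes at most $-\eta$ if it is new. If it has already appeared, the edge $w_zz$ contributes $-1\leq-\eta$. The total is at most $d-(s+1)\eta\leq0$, a contradiction.
\end{proof}

\subsection{Limit points of higher order}

\begin{proposition}\label{high}
For every $m\geq2$, we have $\frac1m\in S_{2m+2}^{(m)}$.
\end{proposition}

Here $H$ will be a tree of height $m$ whose bottom vertices are joined to all their ancestors. The sentence says that there is such a tree with no `mirror image'. Its subtrees are recognised in the same way, by the absence of a mirror image attached to the root.

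\medskip
\noindent\textbf{The sentence.} A \emph{stem of level $i$}, $1\leq i\leq m$, is an induced path $(z_m,\ldots,z_i)$. A stem of level 0, or a \emph{leaf}, is a stem of level 1 followed by a common neighbour $z_0$ of all its vertices. The last vertex of a stem is its \emph{end}.

By induction on the level, we declare some stems of level less than $m$ to be \emph{nodes}. All leaves are nodes. The \emph{children} of a stem $v$ of level $i\geq1$ are the nodes of level $i-1$ that extend $v$. Let $T(v)$ be the tree formed by $v$, its children, their children, and so on.
\begin{itemize}
\item The stem $v$ is \emph{simple} if the members of $T(v)$ have pairwise distinct ends.
\item A \emph{mirror} of $v$ is a map $\psi:T(v)\to V(G)$ with the following property. For each leaf $(z_m,\ldots,z_0)\in T(v)$, the vertices $y_h=\psi(z_m,\ldots,z_h)$, $0\leq h\leq i$, form a path $y_i\ldots y_0$ that avoids $z_m,\ldots,z_0$, and $y_0$ is adjacent to $z_0$ and to all $z_h$ with $h\geq3$. The mirror is \emph{anchored} if $\psi(v)\sim z_m$.
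\item For $1\leq i<m$, the stem $v$ is a \emph{node} if it is simple, has a mirror, and has no anchored mirror.
\end{itemize}
A childless stem of level $1\leq i<m$ has an anchored mirror. So every node lies on a branch that ends in a leaf. Let $\Phi$ say that \emph{some simple stem of level $m$ has no mirror}.

We show by induction that being a node of level $i$ is expressed by a formula $\nu_i(z_m,\ldots,z_i)$ of depth at most $2i+1$. The existence of a mirror, or of an anchored mirror, is expressed as
$$
\exists y_i\,\forall z_{i-1}\bigl(\nu_{i-1}\to\exists y_{i-1}\,\forall z_{i-2}(\nu_{i-2}\to\cdots\exists y_0\,\theta)\bigr)
$$
with $\theta$ quantifier-free. Simplicity is expressed by following two branches at once:
$$
\forall z_{i-1}\forall z'_{i-1}\bigl(\nu_{i-1}\wedge\nu'_{i-1}\to\forall z_{i-2}\forall z'_{i-2}(\nu_{i-2}\wedge\nu'_{i-2}\to\cdots\theta')\bigr).
$$
Here $\nu_h'$ is $\nu_h$ for the second branch. The quantifier-free formula $\theta'$ says that $z_a=z_b'$, for $a,b<i$, only if $a=b$ and the branches agree down to level $a$. In both formulas $\nu_h$ stands under $2(i-h)$ quantifiers, so both have depth at most $2i+1$. Thus $\Phi$ has depth at most $2m+2$.

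\medskip
\noindent\textbf{The parameters.} Let $\|\cdot\|$ denote the distance to the nearest integer. Call $\mu$ \emph{$i$-regular} if there are $\delta_0,\ldots,\delta_{i-1}>0$ such that
$$
\|a\mu\|>\delta_h\qquad\text{for all $h<i$ and all integers }1\leq a\leq N_h,
$$
where $N_0=1$ and $N_{h+1}=(1+m/\delta_h)N_h$. If $\mu^*$ is $i$-regular, then every $\mu\neq\mu^*$ close enough to $\mu^*$ is $(i+1)$-regular. Indeed, the strict inequalities persist, and $a\mu\notin\mathbb Z$ for $1\leq a\leq N_i$.

Given integers $s_1,s_2,\ldots\geq2$, define decreasing linear functions of $\mu$ by
$$
\eta_0=m-\mu,\qquad\eta_i=s_i\eta_{i-1}-(\mu-1)\quad(1\leq i<m),\qquad\eta_m=s_m\eta_{m-1}-\mu.
$$
Let $\mu_i$ be the zero of $\eta_i$. Call $(s_1,\ldots,s_i)$ \emph{admissible} if $\mu_i$ is $i$-regular and $0<\eta_h(\mu_i)<\frac12$ for all $h<i$. The empty tuple is admissible, with $\mu_0=m$.

Suppose that $(s_1,\ldots,s_{i-1})$ is admissible. Then $\mu_i<\mu_{i-1}$, and $\mu_i\to\mu_{i-1}$ as $s_i\to\infty$. So $(s_1,\ldots,s_i)$ is admissible for all large $s_i$. We shall prove that
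\begin{equation}\label{goal}
1/\mu_m\in S_{2m+2}\quad\text{for every admissible }(s_1,\ldots,s_m).
\end{equation}
Downward induction on $i$ then gives $1/\mu_i\in S_{2m+2}^{(m-i)}$ for all admissible $(s_1,\ldots,s_i)$. The case $i=0$ is the proposition.

Fix an admissible $m$-tuple. Put $\mu=\mu_m$, $\alpha=1/\mu$, $\eta_h=\eta_h(\mu)$ and $\eta=\eta_0$. Fix the numbers $\delta_h,N_h$ that witness the $m$-regularity of $\mu$.

\medskip
\noindent\textbf{Weights of trees.} If $T(c)$ is finite, with $a$ non-leaves and $b$ leaves, put $\omega(c)=a(\mu-1)-b\eta$.

\begin{claim}\label{count}
Let $c$ be a node with $T(c)$ finite. Let $A$ be a finite set that contains all vertices of $c$ except possibly its end. Let $U$ be the set of those ends of members of $T(c)$ that are outside $A$. Then $g(U/A)\leq\sum_d\omega(d)$, where $d$ ranges over the members of $T(c)$ whose end is their only vertex outside $A$.
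\end{claim}

\begin{proof}
The trees $T(d)$ are disjoint, and they contain all members with ends in $U$. For a non-leaf of $T(d)$ with end in $U$, count its end and its last edge. For a leaf of $T(d)$ with end in $U$, count its end and the $m$ edges from it to the other vertices of the leaf. For a leaf of $T(d)$ with end in $A$, count the edge from its end to the end of $d$. Since the ends are distinct, nothing is counted twice. Each non-leaf contributes $\mu-1$ or 0, and each leaf contributes $-\eta$ or $-1$.
\end{proof}

This count applies to any finite tree of stems with distinct ends.

Define the \emph{cost} of a leaf $c$ by $\kappa(c)=\eta$. For a stem $v$ of positive level with $T(v)$ finite, let $\sigma(v)$ be the sum of the costs of its children. If $v$ is a node, put
$$
\kappa(v)=\min\{1,\ \sigma(v)-(\mu-1)\}.
$$
By induction, $\omega(c)\leq-\kappa(c)$ for every node $c$ with $T(c)$ finite. A node is \emph{light} if its cost is less than 1, and \emph{heavy} otherwise. The \emph{core} of $v$ consists of $v$ and all members of $T(v)$ that are reached from $v$ by passing repeatedly to light children.

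\begin{claim}\label{mirror}
In an $\alpha$-rich graph, let $v$ be a stem of positive level such that $T(v)$ is finite and all its members other than $v$ have positive cost. If $\sigma(v)<\mu$, then $v$ has a mirror. If $\sigma(v)<\mu-1$, then $v$ has an anchored mirror.
\end{claim}

\begin{proof}
For each heavy child $c'$ of a member of the core, fix a mirror $\psi_{c'}$. It exists because $c'$ is a node. Let $A$ consist of the images of these mirrors and the vertices of all stems in $T(v)$. Extend $A$ by a new vertex $y_c$ for each $c$ in the core. Join $y_c$ to $y_{c'}$ for each light child $c'$ of $c$, and to $\psi_{c'}(c')$ for each heavy child $c'$. If $c=(z_m,\ldots,z_0)$ is a leaf, join $y_c$ to $z_0$ and to all $z_h$ with $h\geq3$. A copy of this extension, together with the maps $\psi_{c'}$, is a mirror of $v$.

Consider a connected set of new vertices with top vertex $y_c$. If $c$ is a leaf, its weight over $A$ is $\mu-(m-1)=1-\kappa(c)$. Otherwise its weight is at least $\mu-\sigma(c)$, which equals $1-\kappa(c)$ when $c\neq v$. This follows by induction: a heavy child takes away at most 1, a light child $c'$ in the set adds at least $(1-\kappa(c'))-1$, and a light child outside the set adds $0>-\kappa(c')$. So the extension is $\alpha$-safe if $\sigma(v)<\mu$. If $\sigma(v)<\mu-1$, it remains $\alpha$-safe after we add the edge $y_vz_m$.
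\end{proof}

\begin{claim}\label{finite}
In an $\alpha$-rich graph, $T(v)$ is finite for every simple stem $v$. Every node of level $i$ has cost greater than $\delta_i$. If it is light, its core has at most $N_i$ members.
\end{claim}

\begin{proof}
We use induction on the level. For leaves, $\eta=\|\mu\|>\delta_0$. Let $v$ be a simple stem of level $i\geq1$. The trees of its children are finite and have disjoint sets of ends. By Claim \ref{count}, each of these sets has weight less than $-\delta_{i-1}$ over the vertices of $v$. By (R1), there are finitely many children.

If $v$ is a node, then $\kappa(v)\geq0$ by Claim \ref{mirror}. If it is heavy, then $\kappa(v)=1>\delta_i$. If it is light, then $\sigma(v)<m$, so $v$ has fewer than $m/\delta_{i-1}$ children, and its core has $a\leq N_i$ members. The definition of the cost gives $\kappa(v)\equiv-a\mu\pmod1$. Hence $\kappa(v)\geq\|a\mu\|>\delta_i$.
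\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
We prove (\ref{goal}) by applying Claim \ref{criterion} to $\Phi$. Take the rooted tree whose root $x$ has level $m$ and in which every vertex of level $i\geq1$ has $s_i$ children, of level $i-1$. Join every vertex of level 0 to all its ancestors, and call the resulting graph $H$. The downward paths of the tree that start at $x$ are stems; we call them \emph{standard}.

In the tree of standard stems, a stem of level $i<m$ has $\omega=-\eta_i<0$. So $g(V(H))=\mu-s_m\eta_{m-1}=0$. Let $Y\subseteq V(H)$. If $x\in Y$, the count of Claim \ref{count} gives $g((V(H)\setminus Y)/Y)\leq0$, so $g(Y)\geq0$. If $x\notin Y$, each vertex of $Y$ has at most $m-1$ neighbours of higher level in $Y$, and again $g(Y)\geq0$.

\smallskip
\emph{Condition (a).} Let $v$ be a simple stem of level $m$. By Claims \ref{count} and \ref{finite}, the ends of the members of $T(v)$ form a finite set of weight at most $\mu-\sigma(v)$. This weight is positive, so $v$ has a mirror by Claim \ref{mirror}. Thus $\Phi$ is false.

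\smallskip
\emph{Condition (b).} We first show that \emph{every child $c$ of a standard stem is standard}. Apply Claim \ref{count} with $A=H$. All nodes have $\omega<0$ and $H$ is closed, so all ends of members of $T(c)$ lie in $H$. Take a leaf $(z_m,\ldots,z_0)\in T(c)$; here $z_m=x$.

We claim that $z_{m-1}$ has level $m-1$ in $H$. This is clear if $c$ is a leaf. Otherwise $(z_m,\ldots,z_1)$ is a node, so it has $\sigma\geq\mu-1>\eta$ and hence at least two children. Then $x$ and $z_{m-1}$ have two common neighbours in $H$. The neighbours of $x$ in $H$ have level $m-1$ or 0, and a vertex of level 0 has only one common neighbour with $x$ in $H$. This proves the claim.

It follows that $z_0$ has level 0 in $H$. Its neighbours in $H$ are its $m$ ancestors, which induce a path starting at $x$. This path must be $(z_m,\ldots,z_1)$, so $c$ is standard.

Next, we prove the following by induction on $i\geq1$, for standard stems $v$ of level $i$. \emph{If $i<m$, then $v$ is a node of cost $\eta_i$, and for every mirror $\psi$ of $v$ the vertex $\psi(v)$ has no neighbours in $H$. If $i=m$, then $v$ is simple and has no mirror.}

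By the induction hypothesis and the previous step, $T(v)$ consists exactly of the standard stems that extend $v$. So $v$ is simple, and $\sigma(v)=s_i\eta_{i-1}$. Let $\psi$ be a mirror of $v$, with image $U$. Consider a leaf $(z_m,\ldots,z_0)\in T(v)$ and the corresponding path $y_i\ldots y_0$. The vertex $y_0$ is adjacent to $z_0$ and is not one of its ancestors, so $y_0\notin H$. It has the $m-1$ neighbours $z_0,z_3,\ldots,z_m$ in $H$, and by closedness it has no others. Hence $y_1\notin H$. For $h\geq2$ we have $y_h\notin H$, because $y_{h-1}$ has no neighbours in $H$ by induction. Thus $U\cap H=\varnothing$.

Add the images of the members of $T(v)$ to $H$ one at a time, parents before children. The image of $v$ contributes $\mu$. The image of any other non-leaf contributes $\mu-1$ if it is new, and 0 otherwise. The image $y_0$ of a leaf contributes $\mu-m=-\eta$ if it is new. If it is not new, we count the edge $y_0z_0$, which has not been counted before and contributes $-1\leq-\eta$. Therefore
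$$
g(U/H)\leq\mu-s_i\eta_{i-1}.
$$
For $i=m$ the right-hand side is 0, so no mirror exists. For $i<m$ it equals $1-\eta_i$. The vertex $\psi(v)$ is not the image of a leaf, so no edge from it to $H$ has been counted. Such an edge would make $g(U/H)$ negative, so there is none. In particular, $v$ has no anchored mirror. It has a mirror by Claim \ref{mirror}, since $\sigma(v)=\mu-1+\eta_i<\mu$. So $v$ is a node of cost $\eta_i$.

This completes the induction. The case $i=m$ shows that $\Phi$ is true.
\end{proof}

\subsection{A prenex sentence}

\begin{proposition}\label{prenex}
There is a prenex sentence with five quantifiers whose spectrum contains $\frac12+\frac1{2s}$ for every integer $s\geq4$.
\end{proposition}

\begin{proof}
Let $\operatorname{far}(y)$ say that $y$ is distinct from and non-adjacent to both $x_1$ and $x_2$. Consider the sentence
\begin{align*}
\exists x_1\exists x_2\forall y\exists z\forall w\,\bigl[\,&x_1\neq x_2\ \wedge\ x_1\not\sim x_2\\
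&\wedge\ (y\sim x_1\wedge y\sim x_2\to z\sim y\wedge z\sim x_1\wedge z\not\sim x_2)\\
&\wedge\ (\operatorname{far}(y)\to z\sim x_1\wedge z\sim x_2\wedge\neg(w\sim y\wedge w\sim z))\bigr].
\end{align*}
Put $\eta=\frac2{s+1}$ and $\mu=2-\eta$. Let $H$ have vertices $x_1,x_2,y_i,z_i$ and edges $y_ix_1$, $y_ix_2$, $z_iy_i$, $z_ix_1$, for $1\leq i\leq s$. Its weight is $2\mu-2s\eta=0$. A set of its vertices that contains $x_1$ and $x_2$ has weight at least $2\mu-2s\eta$. Any other set spans at most $\frac32$ edges per vertex, so it has non-negative weight too.

\emph{Condition (a).} Suppose that $x_1,x_2$ witness the sentence. If they have $s$ common neighbours, add to $x_1,x_2$ these neighbours and then the corresponding vertices $z$. Each of the $2s$ steps contributes at most $-\eta$, since a repeated $z$ brings a new edge. The total weight is at most 0, which is impossible. So there are fewer than $s$ common neighbours. Extend them and $x_1,x_2$ by a vertex $y$, joined to each common neighbour by a path of length 2. This extension is $\alpha$-safe, since $\mu-(s-1)\eta>0$. In a copy of it, $y$ violates the last line of the sentence.

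\emph{Condition (b).} By closedness, the $y_i$ are the only common neighbours of $x_1$ and $x_2$. So only the last line can fail. In that case some far vertex $y$, necessarily outside $H$, has a common neighbour $w_i$ with each $y_i$. Add $y$ and then the $w_i$ to $H$. A new $w_i$ contributes at most $-\eta$. A repeated $w_i\notin H$ brings the new edge $w_iy_i$. If $w_i\in H$, then $w_i=z_i$, which brings the new edge $yz_i$. The total weight is at most $\mu-s\eta=0$, a contradiction.
\end{proof}

\section{Three main lemmas}\label{sec:lemmas}

We now turn to the upper bounds. Fix $k\geq3$.

\begin{defin}
Let $0\leq r\leq k-1$, and let $I\subseteq(0,1)$ be an interval. A pair $(\beta,t)$ \emph{controls $r$ rounds on $I$} if the following holds for all $\alpha,\alpha'\in I$, every $\alpha$-rich $G$ and every $\alpha'$-rich $G'$. If $\pi:A\to A'$ is an isomorphism between the subgraphs induced on $(\beta,t)$-closed sets of $G$ and $G'$, then every $(k-r)$-tuple $\bar x$ of vertices of $A$ has the same $r$-type as $\pi(\bar x)$.

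A point $\alpha_0\in(0,1)$ is \emph{$r$-tame} if, for some $t$ and $\varepsilon>0$, the pair $(\alpha_0,t)$ controls $r$ rounds on $(\alpha_0,\alpha_0+\varepsilon)$.
\end{defin}

Lemma \ref{first} deals with the first round of the game, Lemma \ref{two} with the next two rounds, and Lemma \ref{last} with the remaining ones.

\begin{lemma}\label{first}
If $\alpha_0$ is $(k-1)$-tame, then some interval $(\alpha_0,\alpha_0+\varepsilon)$ is disjoint from $S_k$.
\end{lemma}

\begin{proof}
Let $(\alpha_0,t)$ control $k-1$ rounds on $I=(\alpha_0,\alpha_0+\varepsilon_0)$. Let $\mathcal T$ be the finite set of all $(k-1)$-types of single vertices that occur in $\alpha$-rich graphs with $\alpha\in I$. For each $\tau\in\mathcal T$, fix $\alpha_\tau\in I$, an $\alpha_\tau$-rich graph, and a vertex $x_\tau$ of type $\tau$ in it.

Starting from $\{x_\tau\}$, repeatedly add a set that violates $(\alpha_0,t)$-closedness. Each step lowers $f_{\alpha_\tau}$ by at least $\alpha_\tau/\alpha_0-1>0$. By (R1), the process stops at a finite $(\alpha_0,t)$-closed set $A_\tau$. Also by (R1), $f_{\alpha_0}$ is positive on all non-empty subsets of $A_\tau$. As $\mathcal T$ is finite, there is $\varepsilon\in(0,\varepsilon_0)$ such that every $A_\tau$ is $\alpha$-safe over $\varnothing$ for all $\alpha\in(\alpha_0,\alpha_0+\varepsilon)$.

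Let $G$ be $\alpha$-rich for such an $\alpha$. By (R1), $\varnothing$ is $(\alpha_0,t)$-closed in $G$. By (R2) and Claim \ref{copy}, $G$ contains an induced $(\alpha_0,t)$-closed copy of each $A_\tau$. The image of $x_\tau$ in this copy has type $\tau$. So the set of $(k-1)$-types of vertices of $G$ is exactly $\mathcal T$. Hence all $\alpha$-rich graphs satisfy the same sentences of depth $k$.
\end{proof}

\begin{lemma}\label{two}
Let $r\leq k-3$ and $0<\beta<\alpha_0<1$. If $(\beta,t)$ controls $r$ rounds on some interval $I=(\alpha_0,\alpha_0+\varepsilon)$, then $\alpha_0$ is $(r+2)$-tame.
\end{lemma}

\begin{proof}
Let $M$ be the number of $r$-types of $(k-r)$-tuples. Put
$$
\theta=\alpha_0/\beta-1,\qquad q=\lceil(M+1)/\theta\rceil,\qquad T=M+1+qt.
$$
Shrink $\varepsilon$ so that $v>\alpha_0e$ implies $v>\alpha e$ for all $\alpha\in I$ and all non-negative integers $v\leq T$ and $e$. We claim the following.

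\smallskip
$(*)$ \emph{Let $A$ be $(\alpha_0,T)$-closed, and let $|U_0|\leq M+1$. Then there is a $(\beta,t)$-closed set $B\supseteq A\cup U_0$ such that $B\setminus A$ is $\alpha$-safe over $A$ for all $\alpha\in I$.}

\smallskip
Start from $B=A\cup U_0$, and repeatedly add a set that violates $(\beta,t)$-closedness. Each step adds at most $t$ vertices and lowers $f_{\alpha_0}((B\setminus A)/A)$ by at least $\theta$. After $q$ steps we would have $1\leq|B\setminus A|\leq T$ and $f_{\alpha_0}((B\setminus A)/A)\leq0$, which is impossible. So the process stops with $|B\setminus A|\leq T$. The closedness of $A$ and the choice of $\varepsilon$ now give $(*)$.

We show that $(\alpha_0,T)$ controls $r+2$ rounds on $I$. Let $G,G'$ and $\pi:A\to A'$ be as in the definition, with $A$ and $A'$ being $(\alpha_0,T)$-closed. Let $\bar x$ be a $(k-r-2)$-tuple in $A$, and let $y\in V(G)$. By symmetry, it suffices to find $y'\in V(G')$ such that $(\bar x,y)$ and $(\pi(\bar x),y')$ have the same $(r+1)$-type.

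Choose $z_1,\ldots,z_M\in V(G)$ so that the tuples $(\bar x,y,z_i)$ realise all $r$-types of tuples $(\bar x,y,z)$. Apply $(*)$ with $U_0=\{y,z_1,\ldots,z_M\}$ to get $B$. Take a $T$-generic copy of $B\setminus A$ over $A'$ in $G'$. This extends $\pi$ to an isomorphism $B\to B'$. By Claim \ref{copy}, $B'$ is $(\alpha_0,T)$-closed, and hence also $(\beta,t)$-closed. Put $y'=\pi(y)$.

By hypothesis, $(\bar x,y,z_i)$ and its image under $\pi$ have the same $r$-type. So every $r$-type of a tuple $(\bar x,y,z)$ is realised by a tuple $(\pi(\bar x),y',z')$.

Conversely, let $z'\in V(G')$. Apply $(*)$ to $B'$ and $\{z'\}$ to get a $(\beta,t)$-closed set $C'$. Take a $t$-generic copy of $C'\setminus B'$ over $B$ in $G$. This extends $\pi$ to an isomorphism $C\to C'$. Since $B$ is $(\beta,t)$-closed, so is $C$, by Claim \ref{copy}. By hypothesis, $(\bar x,y,\pi^{-1}(z'))$ has the same $r$-type as $(\pi(\bar x),y',z')$.
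\end{proof}

\begin{lemma}\label{last}
For $1\leq r\leq k-1$, the pair $(1-2^{-r},\,2^r-1)$ controls $r$ rounds on $(1-2^{-r},1)$.
\end{lemma}

\begin{proof}
Call a finite set $A$ \emph{$L$-tight} if $e(U/A)\leq|U|$ whenever $|U|<L$. Every set is 1-tight. For $L\geq2$, being $L$-tight is the same as being $(1-\frac1L,L-1)$-closed. We prove by induction on $r\geq0$ that, for $\alpha,\alpha'\in(1-2^{-r},1)$, isomorphisms between $2^r$-tight sets preserve the $r$-types of all tuples. The case $r=0$ is trivial.

Let $L=2^r$, let $\pi:A\to A'$ be an isomorphism of $2L$-tight sets, and let $z\in V(G)$. We first find an $L$-tight set $B\supseteq A\cup\{z\}$ with $|B\setminus A|\leq L$. If $A\cup\{z\}$ is $L$-tight, it will do. Otherwise $z\notin A$, and there is $U_1$ with $|U_1|<L$ and $e(U_1/A\cup\{z\})\geq|U_1|+1$. Put $B=A\cup\{z\}\cup U_1$. Suppose that $U_2$ violates the $L$-tightness of $B$. Then $U=\{z\}\cup U_1\cup U_2$ has $|U|<2L$ and $e(U/A)\geq|U|+1$, a contradiction.

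Every non-empty $U\subseteq B\setminus A$ has $e(U/A)\leq|U|$, so $B\setminus A$ is $\alpha'$-safe over $A$. By (R2) and Claim \ref{copy}, $\pi$ extends to an isomorphism from $B$ onto an $L$-tight set in $G'$. By induction, $(\bar x,z)$ and $(\pi(\bar x),\pi(z))$ have the same $r$-type for every tuple $\bar x$ in $A$. The same argument applies with $G$ and $G'$ exchanged, so $\pi$ preserves $(r+1)$-types.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{extreme}]
Let $k\geq4$ and $1-2^{3-k}<\alpha_0<1$. By Lemma \ref{last} with $r=k-3$ and Lemma \ref{two}, the point $\alpha_0$ is $(k-1)$-tame. By Lemma \ref{first} and Theorem \ref{known}, $\alpha_0\notin S_k'$. There are no limit points in $[1,\infty)$ or below $\frac1{k-2}$, again by Theorem \ref{known}. For $k\geq5$, both bounds are attained by Propositions \ref{large} and \ref{small}.
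\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Proposition \ref{high} gives $S_{2j+2}^{(j)}\neq\varnothing$. Since $S_k$ grows with $k$, it remains to show that $S_k^{(j)}=\varnothing$ for $k=2j+1$.

Let $\alpha_0$ be $r$-tame, where $r\leq k-3$. Then every $\alpha_1>\alpha_0$ close enough to $\alpha_0$ is $(r+2)$-tame. This is Lemma \ref{two}, applied at the point $\alpha_1$ with $\beta=\alpha_0$.

We deduce, by induction on $i\in\{1,\ldots,j\}$, that no $(k+1-2i)$-tame point belongs to $S_k^{(i)}$. For $i=1$ this follows from Lemma \ref{first}. For $i>1$, such a point has a right neighbourhood that consists of $(k+3-2i)$-tame points. By induction, this neighbourhood is disjoint from $S_k^{(i-1)}$. Since limit points are approached from above only, the point is not in $S_k^{(i)}$.

Taking $i=j$, we see that no 2-tame point belongs to $S_k^{(j)}$. But every pair $(\beta,0)$ controls 0 rounds on $(0,1)$. So every point of $(0,1)$ is 2-tame by Lemma \ref{two}, and $S_k^{(j)}=\varnothing$.
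\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
\emph{Item 1.} The first inclusion follows from Propositions \ref{large}, \ref{small} and \ref{prenex}; the point $\frac12$ was known \cite{Zh16}. The eleven listed numbers are the fractions in $[\frac13,\frac34]$ with numerator at most 4. By Theorem \ref{extreme}, it suffices to exclude any other $\alpha_0$ in this interval.

Choose $\beta<\alpha_0$ and $\varepsilon>0$ so that $[\beta,\alpha_0+\varepsilon]$ contains no such fraction. We show that, for $k=5$, the pair $(\beta,4)$ controls two rounds on $(\alpha_0,\alpha_0+\varepsilon)$. Lemmas \ref{two} and \ref{first} then give $\alpha_0\notin S_5'$.

Put $h=\lceil1/\alpha_0\rceil\in\{2,3\}$. Let $\pi:A\to A'$ be an isomorphism of $(\beta,4)$-closed sets, let $\bar x$ be a triple in $A$, and let $w\in V(G)$. Consider a vertex outside $A\cup\{w\}$ with at least $h$ neighbours among the vertices of $(\bar x,w)$. It has fewer than $h$ neighbours in $A$, so it is adjacent to $w$ and to exactly $h-1$ vertices of $\bar x$. There are at most three such adjacency patterns. Let $B$ consist of $A$, $w$, and one vertex for each pattern that occurs.

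Since $|B\setminus A|\leq4$, this set is $\alpha'$-safe over $A$. A 1-generic copy of it extends $\pi$ to an isomorphism $B\to B'$. By Claim \ref{copy}, no vertex outside $B'$ has $h$ neighbours in $B'$. So, in both graphs, every adjacency pattern with at least $h$ edges that occurs at all occurs inside $B$ or $B'$, respectively. Every pattern with fewer edges occurs in both graphs by (R2). Thus $(\bar x,w)$ and $(\pi(\bar x),\pi(w))$ have the same 1-type. By symmetry, $\pi$ preserves 2-types of triples.

\emph{Item 2.} Proposition \ref{large} with $k=5$ gives the sentence. Depth 4 is not enough, by Theorems \ref{half} and \ref{extreme}. Two alternations are not enough, by \cite{MZ}. For $\alpha<1$, a.a.s.\ every vertex has both a neighbour and a non-neighbour, and then Duplicator wins the game with two pebbles. So the spectrum of a two-variable sentence avoids $(0,1)$, and it is finite by Theorem \ref{known}.

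\emph{Item 3.} Five quantifiers suffice by Proposition \ref{prenex}. Four do not, since $S_4$ is finite.
\end{proof}

\section{Conclusion}

For every depth $k$, we now know the extreme limit points of $S_k$ and the number of its non-empty derived sets. The two extremes $\frac1{k-2}$ and $1-2^{3-k}$ both equal $\frac12$ when $k=4$. By Theorem \ref{half}, this is the only depth $k\geq4$ at which they are not attained.

We have not obtained a complete description of $S_k'$. For $k=5$, Theorem \ref{five} leaves eight explicit candidates undecided. The problem from \cite{YZ} of listing the finite set $S_4$ also remains open. Our method does not give an explicit bound on its size, because the proof of Lemma \ref{first} does not bound the sizes of the sets $A_\tau$.

\end{document}
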